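\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Pb}{\overline{\Pr}}

\title{Pushdown Compression Is Pushdown Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Mayordomo, Moser and Perifel introduced information-lossless pushdown compressors as a model of XML compression. They left two questions open: whether an endmarker can improve the best compression ratio of a sequence, and whether this ratio is the pushdown dimension of Doty and Nichols. We settle both. Every pushdown compressor, with an endmarker and unlimited $\lambda$-rules, is matched on all inputs by a pushdown gambler, up to an arbitrarily small loss per symbol. Every gambler is matched in turn by a compressor that needs no endmarker and has a pushdown decompressor. Hence pushdown compressibility equals pushdown dimension.

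What does matter is how the stack may move. Over every alphabet we construct a sequence that is incompressible with boundedly many $\lambda$-rules per symbol, but has pushdown compression ratio at most $1/2$. This separates the two models of pushdown compression used in the literature. We also construct a sequence that no deterministic pushdown transducer compresses, but whose infinitely often ratio for unambiguous transducers is at most $1/2$.
\end{abstract}

\section*{Keywords}
Pushdown compression, pushdown dimension, log-loss prediction, endmarkers, real-time computation, normal sequences.

\section{Introduction}

For finite-state machines, compressing a sequence and predicting it are the same task. The best ratio of a finite-state compressor, which is the benchmark in the theorem of Ziv and Lempel \cite{ZL}, equals the best log-loss rate of a finite-state gambler \cite{DLLM}. This equality is the basis of the theory of finite-state dimension.

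Both kinds of machine have been given a stack. Doty and Nichols \cite{DN} defined pushdown dimension through pushdown gamblers and asked for other characterizations. Albert, Mayordomo, Moser and Perifel \cite{AMMP}, motivated by XML, defined pushdown compressors. They asked whether pushdown compressibility coincides with pushdown dimension. They also asked whether a compressor that is told where its input ends can beat, on some sequence, all compressors that are not.

The closest earlier result is due to Albert, Mayordomo and Moser \cite{AMM}. They proved that compression and dimension agree for \emph{bounded} machines, which make boundedly many stack moves per input symbol, in the absence of an endmarker. Their gambler looks at the top of the stack and computes what each possible next block would cost. With an endmarker this cost is not yet determined. The compressor may leave most of its input on the stack and choose an encoding at the very end. Later work \cite{MMP,JM} adopted the bounded model, and Mayordomo, Moser and Perifel \cite{MMP} left open whether requiring a pushdown decompressor weakens it. To our knowledge it was also unknown whether the bounded and unbounded models give different ratios.

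We prove that pushdown compressibility equals pushdown dimension on every sequence, with or without endmarkers, and with or without a pushdown decompressor. The same holds within the bounded model. The proof turns a compressor into a stochastic grammar and then runs a Bayesian filter for this grammar, with finite precision, on a single stack. It also applies to unambiguous compressors, provided that the input read so far determines the movements of the stack.

We then show that the movements of the stack are a real resource. There is a sequence with ratio $1$ for bounded compressors and ratio at most $1/2$ for unbounded ones. There is another with ratio $1$ for all deterministic compressors and ratio at most $1/2$ for unambiguous ones. Earlier results separate pushdown machines from finite-state machines \cite{DN,BCH,CP,CFBM}, and from Lempel-Ziv and small-space algorithms \cite{AMMP,MMP}. Here we need a lower bound against stack machines on sequences that another stack machine compresses well. It comes from a barrier lemma: a machine that stores random data at a positive rate can never go searching for that data later.

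Section~\ref{s:prelim} fixes notation and Section~\ref{s:models} describes the models. Section~\ref{s:equal} proves the equivalence of compression and prediction. Sections~\ref{s:bounded} and~\ref{s:unamb} give the two separations, and Section~\ref{s:concl} lists some remaining questions. The longer proofs are in the appendix.

\section{Preliminaries}\label{s:prelim}

Fix a finite alphabet $\Sigma\supseteq\{0,1\}$. Logarithms are in base $|\Sigma|$. The empty word is $\lambda$, the reversal of $x$ is $x^{-1}$, and $S[0..n-1]$ is the prefix of length $n$ of $S\in\Sigma^\infty$. A random word or sequence is \emph{uniform} if its symbols are independent and uniformly distributed.

A betting strategy $G$ announces a probability distribution on $\Sigma$ before each symbol. Let $P_G(w)$ be the product of the probabilities that it gives to the symbols of $w$. Its \emph{loss} on $w$ is $\loss_G(w)=-\log P_G(w)$ and its \emph{gain} is $|w|-\loss_G(w)$. On a uniform sequence $\omega$, the capital $|\Sigma|^{|w|}P_G(w)$ is a nonnegative martingale. Ville's inequality therefore gives
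\begin{equation}\label{e:ville}
\Pr[\,G\text{ gains at least }g\text{ on some prefix of }\omega\,]\le|\Sigma|^{-g}.
\end{equation}

\section{Pushdown gamblers and compressors}\label{s:models}

It is convenient to let each step of a machine do only one thing.

\begin{definition}
A \emph{pushdown machine} has a finite set $Q$ of states, an initial state $q_0$, a finite stack alphabet $\Gamma$ and finitely many transitions. States are of three kinds.
\begin{itemize}
\item A transition from a \emph{reading state} consumes a specified input symbol.
\item A transition from a \emph{push state} adds a cell holding a specified symbol to the stack.
\item A transition from a \emph{pop state} removes the top cell, if it holds a specified symbol.
\end{itemize}
Pushes and pops are \emph{$\lambda$-moves}. The stack is initially empty. The \emph{trace} of a run lists its steps, with $a$ for reading $a$, $\up$ for a push and $\dn$ for a pop.
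\end{definition}

A machine is \emph{deterministic} if each push state has one transition and each other state has one per symbol. Its run on a word includes the $\lambda$-moves after the last symbol. A configuration is \emph{reachable} if it ends the run on some word. A \emph{fresh run} from $p$ starts in state $p$ with an empty stack. It \emph{returns}, and stops, if it reaches a pop state with an empty stack.

A deterministic machine is \emph{proper} if no fresh run from $q_0$ returns and no configuration starts an infinite sequence of $\lambda$-moves. A proper machine is \emph{bounded} if, for some $c$, no configuration starts $c$ consecutive $\lambda$-moves.

\begin{definition}
A \emph{pushdown gambler} is a proper machine with a rational distribution on $\Sigma$ attached to each reading state. Put
\[
\dim_{PD}(S)=\inf_G\,\liminf_{n\to\infty}\frac{\loss_G(S[0..n-1])}{n}.
\]
We define $\Dim_{PD}$ with $\limsup$ instead, and $\dim_{BPD}$ by allowing only bounded gamblers.
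\end{definition}

These are the dimensions of \cite{DN,AMM}. Indeed, a classical transition is simulated by a pop, possibly a read, and some pushes, and the bottom symbol is pushed at the start. Undefined transitions can be sent to a sink that bets uniformly. We do the same with transitions into a state whose fresh run consists of infinitely many $\lambda$-moves. This removes all infinite sequences of $\lambda$-moves, because each passes through such a state at its lowest point. A bound on $\lambda$-moves can be enforced in all configurations by a counter. If a gambler is started in an arbitrary configuration and tries to pop an empty stack, we take its later bets to be uniform.

\begin{lemma}\label{l:steps}
For every proper machine there is $\kappa$ such that at most $\kappa$ of the cells pushed in one sequence of $\lambda$-moves are ever on the stack together. The run on $w$ has $O(|w|+1)$ steps.
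\end{lemma}
\begin{proof}
Let $\kappa$ bound the number of steps that a fresh run makes before it reads or returns. This gives the first claim. A sequence of $\lambda$-moves that pops $j$ older cells has at most $(\kappa+1)(j+1)$ steps. Over the run on $w$, these numbers $j$ add up to at most $\kappa(|w|+1)$.
\end{proof}

\begin{definition}[\cite{AMMP,MMP}]
A \emph{pushdown compressor} $C$ is a deterministic pushdown transducer from $\Sigma^*$ to $\Sigma^*$, in the classical sense, whose $\lambda$-rules only pop. It is \emph{information-lossless} (an ILPDC) if the output $C(w)$ and the final state determine $w$. It is \emph{invertible} if a deterministic pushdown transducer recovers $w$ from $C(w)$ followed by the final state. Put
\[
\rho_C(S)=\liminf_{n\to\infty}\frac{|C(S[0..n-1])|}{n},\qquad
R_C(S)=\limsup_{n\to\infty}\frac{|C(S[0..n-1])|}{n}.
\]
The infima over all ILPDCs are $\rho_{PD}(S)$ and $R_{PD}(S)$. The infima over invertible ones are $\rho_{inv}(S)$ and $R_{inv}(S)$.
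\end{definition}

\subsection{Endmarkers and unambiguous compressors}

A compressor \emph{with endmarker} reads $w\#$. After $\#$ it may keep popping and writing. We measure $|C(w\#)|$ and denote the resulting infima by $\rho^\#_{PD}$ and $R^\#_{PD}$. Our argument covers a wider class.

\begin{definition}
An \emph{unambiguous compressor} is a pushdown machine over $\Sigma\cup\{\#\}$, possibly nondeterministic, with an output word in $\Sigma^*$ on each transition and a pop state $q_f$ that has no transitions. A run from the initial configuration is \emph{accepting} if it ends in $q_f$ with an empty stack. We require that:
\begin{itemize}
\item every word $w\#$ with $w\in\Sigma^*$ has exactly one accepting run, and no other word has one;
\item the output $C(w\#)$ of this run takes each value boundedly many times.
\end{itemize}
The compressor is \emph{height-deterministic} if any two runs from the initial configuration with the same trace end in states of the same kind.
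\end{definition}

The last notion is adapted from Nowotka and Srba \cite{NS}. It includes unambiguous visibly pushdown transducers, whose stack follows the tags of an XML document. It also includes every ILPDC, with or without endmarker: when the ILPDC has finished, let it empty its stack silently and enter $q_f$.

\section{Pushdown compression equals pushdown dimension}\label{s:equal}

We go from compressors to gamblers in two steps. The first gives a random generator that knows the future, because it guesses the state in which each cell will be popped. The second removes the guesses.

\subsection{From compressors to grammars}

A \emph{trace grammar} has a finite set $V$ of nonterminals, one of which is the start symbol. Each $X\in V$ has a probability distribution $p$ on rules of three types:
\[
X\to aY\quad(a\in\Sigma\cup\{\#\}),\qquad X\to\up\,YY',\qquad X\to\dn .
\]
Rules of probability zero are omitted, and every nonterminal must derive some terminal word. The next lemma applies the renormalization of weighted grammars \cite{AMP,Chi}. Losslessness makes the weights summable.

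\begin{lemma}\label{l:grammar}
Let $C$ be an unambiguous compressor and $\epsilon>0$. Let $\tau(w)$ be the trace of the accepting run on $w\#$. There are a constant $Z$ and a trace grammar whose terminal words are exactly the words $\tau(w)\dn$, with
\[
\Pr[\tau(w)\dn]=|\Sigma|^{-(1+\epsilon)|C(w\#)|}/Z .
\]
\end{lemma}

\subsection{A Bayesian filter on a stack}

Given the beginning of a trace, the pending nonterminals form a word of unbounded length with a complicated posterior distribution. Label each pending nonterminal with the nonterminal that created it. The posterior then becomes a Markov chain along the stack, and each observation changes only the top of this chain. A gambler can store one transition matrix per cell, much as one relation per cell is stored when visibly pushdown automata are determinized \cite{AM}.

The matrices must be rounded, and the rounded posterior may drift far from the true one. This does no harm. Rounding never multiplies a probability by less than $\theta$, so every hypothesis loses at most a fixed factor per step.

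\begin{lemma}[Filter lemma]\label{l:filter}
In Lemma~\ref{l:grammar}, suppose that $C$ is height-deterministic. Let $\tau'(w)$ be the part of $\tau(w)$ before $\#$. For every $\theta\in(0,1)$ there is a pushdown gambler $G$ such that, for all $w$, the trace of $G$ on $w$ is $\tau'(w)$ and
\[
P_G(w)\ge\theta^{3|\tau'(w)|}\Pr[\tau(w)\dn].
\]
\end{lemma}

\begin{theorem}\label{t:gambler}
For every height-deterministic unambiguous compressor $C$ and every $\epsilon>0$ there is a pushdown gambler $G$ such that, for all $w$,
\[
\loss_G(w)\le(1+\epsilon)|C(w\#)|+\epsilon|w|+O(1).
\]
If $C$ makes boundedly many consecutive $\lambda$-moves before the endmarker, then $G$ can be taken bounded.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:steps} to the gambler obtained for $\theta=1/2$. This gives a constant $c$ with $|\tau'(w)|\le c(|w|+1)$. The words $\tau'(w)$ do not depend on $\theta$, so it suffices to choose $\theta$ with $3c\log(1/\theta)\le\epsilon$. The last claim holds because $G$ has trace $\tau'(w)$.
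\end{proof}

\subsection{From gamblers to invertible compressors}

For the converse we use block coding, as in \cite{DLLM,AMM}. The bets on the next block may depend on arbitrarily deep cells. We therefore annotate each cell with a summary of the stack below it, as in the predicting machines of \cite{HU}.

\begin{lemma}\label{l:code}
For every pushdown gambler $G$ and $k\ge1$ there is an invertible ILPDC $C$ without endmarker such that $|C(w)|\le\loss_G(w)+2|w|/k$ for all $w$. If $G$ is bounded, then $C$ and its decompressor use boundedly many $\lambda$-rules per symbol.
\end{lemma}

We can now answer both questions of \cite{AMMP} and, for compression ratios, the question on invertibility of \cite{MMP}.

\begin{theorem}\label{t:main}
For every $S\in\Sigma^\infty$,
\begin{align*}
\dim_{PD}(S)&=\rho^\#_{PD}(S)=\rho_{PD}(S)=\rho_{inv}(S),\\
\Dim_{PD}(S)&=R^\#_{PD}(S)=R_{PD}(S)=R_{inv}(S).
\end{align*}
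Height-deterministic unambiguous compressors give the same values. The corresponding equalities hold among bounded machines.
\end{theorem}
\begin{proof}
Theorem~\ref{t:gambler} gives $\dim_{PD}(S)\le\rho_C(S)$ for every height-deterministic unambiguous $C$. Hence $\dim_{PD}\le\rho^\#_{PD}\le\rho_{PD}\le\rho_{inv}$. Lemma~\ref{l:code} gives $\rho_{inv}\le\dim_{PD}$. Both constructions work on every word and preserve boundedness, so the other statements follow in the same way.
\end{proof}

\section{Unbounded compressors outperform bounded ones}\label{s:bounded}

By Lemma~\ref{l:steps}, every pushdown gambler makes a bounded number of moves per symbol on average. We show that a worst-case bound is nevertheless a severe restriction.

Our sequence consists of blocks $x\,z\,r\,\tilde x$. Here $x$ is random, $\tilde x$ mirrors $x$, $r$ is random noise, and the command $z$ announces the length of $r$. An unbounded machine decodes $z$, skips $r$, and predicts $\tilde x$ from its stack. A bounded machine comes back to the cells that store $x$ much too early or much too late. The main difficulty is to prove that it cannot find its place again.

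\subsection{Barriers}

A \emph{token code} is a prefix-free set $\mathcal T\subseteq\Sigma^+$ such that $u\mapsto|\Sigma|^{-|u|}$ is a probability distribution on $\mathcal T$ with finite mean length $\mu$. An infinite concatenation of independent tokens is a uniform sequence. Given $N$, draw $n$ uniformly from $\{N+1,\dots,2N\}$, draw independent tokens $X_1,\dots,X_n$, and put
\[
x=X_1X_2\cdots X_n,\qquad \tilde x=X_n\cdots X_2X_1 .
\]
Let a proper machine read $x$ from a reachable configuration. The \emph{$x$-cells} are the cells pushed during this run that are still present at its end. The stack is \emph{tall} if there are at least $\eta N$ of them, where $\eta>0$ is a parameter.

By enlarging $\Gamma$, we assume that each symbol $\gamma$ determines the state $q_\gamma$ entered when it is pushed.

\begin{definition}
A nonempty stack word $\beta$ with top symbol $\gamma$ is a \emph{barrier} if the following holds for every state $q$ in which a fresh run from $q_\gamma$ can return. Started in $q$ with stack $\beta$ on uniform input, the machine pops all of $\beta$ with probability at most $1/2$.
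\end{definition}

Suppose that a run has pushed $k$ disjoint barriers, still on the stack, and continues on independent uniform input. Apply the definition each time it is about to pop the top cell of one of them. This gives
\begin{equation}\label{e:pass}
\Pr[\text{all $k$ barriers are popped}]\le2^{-k}.
\end{equation}

The next lemma says that tall stacks are full of barriers. Appendix~\ref{a:barrier} fixes an infinite set $\mathcal N$ of integers, the same for all machines. We write $\Pb$ for the limit superior, as $N\to\infty$ in $\mathcal N$, of the supremum of a probability over all reachable starting configurations.

\begin{lemma}[Barrier lemma]\label{l:barrier}
For every proper machine there is an integer $M$ such that, for every token code and all $\eta,\epsilon>0$, the following hold.
\begin{enumerate}
\item[(a)] Call an $x$-cell \emph{$k$-recent} if at most $Mk$ symbols of $x$ were unread when it was pushed. For all large $k$,
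\[
\Pb[\text{tall, and the $k$-recent cells contain fewer than $k$ disjoint barriers}]\le\epsilon .
\]
\item[(b)] Suppose that the machine is bounded. For every $k$ there is $K$ such that, for every word $z$ read after $x$,
\[
\Pb\left[\begin{array}{c}\text{tall, and the top $K$ of the $x$-cells that survive $z$}\\ \text{contain fewer than $k$ disjoint barriers}\end{array}\right]\le\epsilon .
\]
\end{enumerate}
\end{lemma}

In (b) it is essential that $K$ does not depend on $z$.

\subsection{Commands that cannot be followed in real time}

Consider the codewords $\mathsf A=0$, $\mathsf B=10$, $\mathsf E=110$ and $\mathsf F=111$, where $1$ stands for any nonzero symbol. A \emph{command} is a word $z\in\{\mathsf A,\mathsf B,\mathsf E\}^*\mathsf F$. It acts on an initially empty list. Each $\mathsf A$ or $\mathsf B$ is appended to the list. Each $\mathsf E$ erases the last $\mathsf B$ and everything after it, or the whole list if there is no $\mathsf B$. Let $D(z)$ be the final length of the list. This device is modelled on the classical deterministic context-free languages that cannot be recognized in real time.

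For the rest of this section the tokens are the words $zr$ with $z$ a command and $r\in\Sigma^{D(z)}$. The number $t$ of codewords in a random token is geometric, and the token has length at most $4t$. So this is a token code, and its lengths have an exponential tail.

\begin{lemma}\label{l:command}
Let $\mathcal F$ be a finite family of bounded machines, let $f:\mathbb N\to\mathbb N$ be nondecreasing, and let $m\ge1$. There is a random command $z$ with finitely many values, all with $|z|>m$ and $D(z)\ge1$, that has the following property. Let a machine of $\mathcal F$ read $z$ from any reachable configuration. Suppose that it pops $\Delta$ of the cells that were there and leaves $H$ new cells. Then, with probability at least $1-2/m$,
\[
D(z)\ge f(H)\qquad\text{or}\qquad H\ge f(\Delta+D(z)).
\]
\end{lemma}

In the first case the machine is too early, and the noise cannot carry it through the barriers. In the second it is too late, and the part of $\tilde x$ that matches the barriers has already gone by.

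\begin{lemma}\label{l:block}
Let $\mathcal F$ be a finite family of bounded gamblers and let $\eta,\epsilon>0$. There is a random command $z$ with finitely many values, all longer than $1/\epsilon$, that has the following property. Draw $z$ independently of $x$, and then draw $r$ uniformly from $\Sigma^{D(z)}$. For all large $N\in\mathcal N$, every $G\in\mathcal F$ and every reachable starting configuration, with probability at least $1-\epsilon$ the gain of $G$ is at most $\eta N$ on every prefix of $xzr\tilde x$.
\end{lemma}

\subsection{A sequence that needs $\lambda$-rules}

We concatenate blocks that defeat more and more bounded gamblers. The unbounded gambler is never told where the middle of a block is. Following an idea of Carton and Perifel \cite{CP}, it pops whenever the input mirrors the top of its stack, and pushes otherwise.

\begin{theorem}\label{t:bounded}
There is $S\in\Sigma^\infty$ such that
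\[
\dim_{BPD}(S)=1\qquad\text{and}\qquad R_{inv}(S)=\Dim_{PD}(S)\le\tfrac12 .
\]
\end{theorem}

By Theorem~\ref{t:gambler}, every bounded ILPDC has $\rho_C(S)\ge1$, even if it has an endmarker and unlimited $\lambda$-rules after it. The sequence $S$ is normal, since it has finite-state dimension $1$ \cite{BHV}.

\section{Unambiguous compressors outperform deterministic ones}\label{s:unamb}

We now show that Theorem~\ref{t:gambler} fails without height-determinism. Take $\mathcal T=\Sigma$, so that $\tilde x=x^{-1}$, and omit the command. A deterministic machine then cannot tell how much noise to skip.

\begin{lemma}\label{l:noise}
Fix a pushdown gambler, a reachable starting configuration and $\eta,\epsilon>0$. Let $r\in\Sigma^D$ be uniform and independent of $x$. For all large $D$, and then all large $N\in\mathcal N$, the following has probability at least $1-\epsilon$: after reading $x$, the gambler gains at most $\eta N$ on every prefix of $rx^{-1}$.
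\end{lemma}

An unambiguous machine, on the other hand, can fold its input at the middle.

\begin{theorem}\label{t:unamb}
There are $S\in\Sigma^\infty$ and injective unambiguous compressors $U_1,U_2,\dots$ such that
\[
\rho^\#_{PD}(S)=\dim_{PD}(S)=1\qquad\text{and}\qquad\rho_{U_k}(S)\le\tfrac12+\tfrac1k\quad\text{for all }k .
\]
\end{theorem}

\section{Conclusion}\label{s:concl}

Compression and prediction coincide for pushdown machines, as they do for finite-state machines. Endmarkers, invertibility, and unambiguous guessing that does not steer the stack all leave the optimal ratio unchanged. Bounding the stack moves per symbol, or letting them depend on the future, can make the difference between no compression and compression by a factor of two.

Theorem~\ref{t:unamb} concerns infinitely many prefixes, and we do not know whether it holds with $R_{U_k}$ in place of $\rho_{U_k}$. Our results also leave open a question of Bienvenu, Gimbert and Pulari \cite{BGP}: can a pushdown gambler with random transitions win at an exponential rate where no deterministic one does?

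\newpage
\appendix
\begin{center}{\bf\huge Technical Appendix}\end{center}

\section{Proofs of Section~\ref{s:equal}}

\begin{proof}[Proof of Lemma~\ref{l:grammar}]
Give a transition $t$ with output $v$ the weight $\wt(t)=|\Sigma|^{-(1+\epsilon)|v|}$. The weight of a run is the product of the weights of its transitions. For a state $q$ and a pop state $r$, let $Z(q,r)$ be the total weight of the runs from $q$ to $r$ that start and end with an empty stack. If each output occurs at most $K$ times, then
\[
Z:=Z(q_0,q_f)\le K\sum_{\ell\ge0}|\Sigma|^{-\epsilon\ell}<\infty .
\]

Decompose a run counted in $Z(q,r)$ according to the kind of $q$.
\begin{itemize}
\item If $q$ is a pop state, the run is empty and $q=r$. It contributes $1$. We associate with it the rule $(r,r)\to\dn$.
\item If $q$ is a reading state, the run starts with a transition $t$ that reads some $a$ and enters some $q'$. These runs contribute $\wt(t)Z(q',r)$. The rule is $(q,r)\to a\,(q',r)$.
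\item If $q$ is a push state, the run starts with a push $t$ that enters some $q'$. The new cell is later removed by a transition $t'$ from some $r'$ to some $q''$. These runs contribute $\wt(t)Z(q',r')\wt(t')Z(q'',r)$. The rule is $(q,r)\to\up\,(q',r')(q'',r)$.
\end{itemize}
Let $V$ be the set of pairs that occur in the recursive decomposition of some accepting run. The start symbol is $(q_0,q_f)$. For $(q,r)\in V$, every run counted in $Z(q,r)$ can be substituted at one fixed place in an accepting run. Hence $0<Z(q,r)<\infty$, and its nonzero contributions involve only pairs in $V$.

Give each rule the sum of its contributions divided by $Z(q,r)$. Along the decomposition of an accepting run, the factors $Z(\cdot,\cdot)$ telescope and leave the weight of the run divided by $Z$. The word derived is the trace of the run followed by $\dn$. Distinct accepting runs have distinct traces, by unambiguity.
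\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:filter}]
\emph{Rounding.} Let $\pi$ be a distribution on a set of size $s$, and fix an integer $B\ge s/(1-\theta)$. The numbers $\lceil\theta B\pi(\cdot)\rceil/B$ have sum at most $1$. Add the missing mass to one point of the support. The result $\hat\pi$ has the same support as $\pi$, satisfies $\hat\pi\ge\theta\pi$, and belongs to a fixed finite set of rational distributions.

\emph{Hidden configurations.} Each step of a leftmost derivation emits one letter. Suppose that it has emitted a word $\tau$ without $\#$, and that the pending nonterminals are $XY_1\cdots Y_d$. Let $W_i$ be the nonterminal whose push rule created $Y_i$, and put $c_i=(Y_i,W_i)$. Let $c_{d+1}\in V^2$ be a fixed dummy. We call $h=(X;c_1,\dots,c_{d+1})$ the hidden configuration.

Let $\nu_\tau(h)$ be the probability of emitting $\tau$ and being in $h$. For each letter $o$ we have $\nu_{\tau o}=T_o\nu_\tau$, where $T_o$ is the nonnegative linear map that applies one rule emitting $o$.

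Every partial derivation can be completed to a terminal word. So, by height-determinism, all rules applicable in the support of $\nu_\tau$ have the same type. This type is not $\dn$ when $d=0$, because every terminal word contains $\#$.

\emph{The gambler.} A \emph{kernel} assigns a distribution on $V^2$ to each element of $V$. The gambler keeps a rounded distribution $\pi$ on $V$ and a rounded kernel $K_1$ in its state. Its stack holds rounded kernels $K_2,\dots,K_{d+1}$, with $K_2$ on top. Together they represent the probability distribution
\[
\varphi_\tau(X;c_1,\dots,c_{d+1})=\pi(X)\,K_1(X,c_1)\prod_{i=1}^{d}K_{i+1}(W_i,c_{i+1}).
\]
Initially $\varphi_\lambda=\nu_\lambda$ is a point mass. Let $P(\tau)$ be the product of the bets made along $\tau$. We maintain
\begin{equation}\label{e:inv}
\operatorname{supp}\varphi_\tau=\operatorname{supp}\nu_\tau,\qquad
P(\tau)\,\varphi_\tau\ge\theta^{3|\tau|}\nu_\tau .
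\end{equation}
By the first property, the rules of the nonterminals in $\operatorname{supp}\pi$ have a common type. This type is the kind of the gambler's state. Define a function $J$ on $V\times V^2$ as follows.
\begin{itemize}
\item On reading $a$, let $J(Y,c)=\sum_X\pi(X)\,p(X\to aY)\,K_1(X,c)$.
\item In a push state, push $K_1$ and let $J(Y,(Y',X))=\pi(X)\,p(X\to\up YY')$.
\item In a pop state, pop $K_2$ and let $J(Y,c)=\sum_{X,W}\pi(X)\,K_1(X,(Y,W))\,K_2(W,c)$.
\end{itemize}
Let $o$ be the letter of this step and $b(o)$ the total mass of $J$. For a push or a pop, $b(o)=1$. In a reading state $\sum_{a\in\Sigma}b(a)\le1$, so we can attach to the state a rational distribution that bets at least $\theta b(a)$ on each $a$.

Factor $J(Y,c)=b(o)\pi'(Y)K'(Y,c)$ with $\pi'$ a distribution and $K'$ a kernel. The rows of $K'$ outside $\operatorname{supp}\pi'$ are arbitrary. In each of the three cases, $T_o\varphi_\tau$ is exactly $b(o)$ times the distribution represented by $\pi'$, $K'$ and the new stack. The new state is $(\hat\pi',\hat K')$, where $K'$ is rounded row by row. Hence
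\[
b(o)\,\varphi_{\tau o}\ge\theta^2\,T_o\varphi_\tau ,
\]
and the two sides have the same support. The bet costs at most one more factor $\theta$. Since $T_o$ is linear and nonnegative, \eqref{e:inv} is preserved.

By induction, on input $w$ the gambler follows $\tau'(w)$. It ends in a reading state, because the next letter of $\tau(w)$ is $\#$. States and transitions that are used on no input are sent to a sink, which makes the machine proper. Finally, sum \eqref{e:inv} over $h$ with $\tau=\tau'(w)$. The left side gives $P_G(w)$, and the total mass of $\nu_{\tau'(w)}$ is at least $\Pr[\tau(w)\dn]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:code}]
For a stack $\sigma$, let the table $T_\sigma$ list, for each state $q$ and each word $u$ with $|u|\le k$, the product of the bets of $G$ on $u$ from $(q,\sigma)$. There are finitely many tables. If $\sigma'$ is $\sigma$ with $\gamma$ on top, then $\gamma$ and $T_\sigma$ determine $T_{\sigma'}$: follow the run until $\gamma$ is popped, and look up the rest in $T_\sigma$. So each cell can carry the table of the stack that it tops.

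The compressor cuts its input into blocks of length $k$. At the start of a block, the state of $G$ and the top table give the distribution $P$ of $G$'s bets on $\Sigma^k$. Fix a Shannon code for $(P+|\Sigma|^{-k})/2$. It is prefix-free, and the codeword of $u$ has length between $1$ and $2-\log P(u)$.

The compressor collects the block $u$ in its state and writes its codeword on reading the last symbol. It then simulates $G$ on $u$. Pushes go to a buffer in the finite control, whose size is bounded by Lemma~\ref{l:steps}. Pops use the buffer, or a $\lambda$-rule if the buffer is empty. The buffer is moved onto the stack when the next input symbol is read. Thus $\lambda$-rules only pop. Summing over complete blocks gives the bound on $|C(w)|$.

The decompressor keeps the same simulated configuration, so it knows the current code. It reads a codeword, writes $u$, and makes the same update. The last incomplete block is contained in the final state of $C$. If $G$ is bounded, an update needs $O(k)$ pops.
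\end{proof}

\section{Proof of Lemma~\ref{l:barrier}}\label{a:barrier}

We first replace $x$ by a \emph{geometric word}, which has law
\[
\Pr[x]=\wt(x)/N,\qquad \wt(x)=\big((1-1/N)/|\Sigma|\big)^{|x|}.
\]
This is a prefix, of independent geometric length, of a uniform sequence $\omega$. Note that $\wt(x'x'')=\wt(x')\wt(x'')$. A cell pushed in the run on $\omega$ is \emph{permanent} if it is never popped, and \emph{temporary} otherwise.

Steps 2--5 treat fresh runs, of which there is one per state. A fresh run that returns during $x$ counts as not tall. Step 6 removes both simplifications.

\paragraph{Step 1: there are few temporary $x$-cells.}
Let $e(L)$ be the probability that, for some state, the fresh run on $\omega$ reads more than $L$ symbols and then returns. There are finitely many states, so $e(L)\to0$. Suppose that a temporary $x$-cell was pushed at input position $j<|x|-L$. Then this event occurs for the suffix of $\omega$ after position $j$. By Lemma~\ref{l:steps}, the expected number of temporary $x$-cells is at most $\kappa(L+1)+\kappa Ne(L)$. As $L$ is arbitrary, it is $o(N)$, uniformly in the starting configuration.

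\paragraph{Step 2: the permanent cells form a Markov chain.}
This is a variant of the chain of minima of \cite{EKM}. By Step 1, runs with finitely many permanent cells contribute $o(1)$ to the probability of being tall. Let $g(q)$ be the probability that the fresh run from $q$ has infinitely many. Let $U(q;\gamma,\ell)$ be the probability that this run pushes $\gamma$ onto the empty stack after reading exactly $\ell$ symbols. By properness it cannot do so twice at the same input position.

Let $\gamma_1,\gamma_2,\dots$ be the permanent cells of the fresh run from $p$, from the bottom up. Let $\ell_i$ be the number of symbols read between the pushes of $\gamma_{i-1}$ and $\gamma_i$, counting from the start when $i=1$. With $q_{\gamma_0}=p$, the probability of infinitely many permanent cells and given first $j$ pairs $(\gamma_i,\ell_i)$ is
\[
g(q_{\gamma_j})\prod_{i=1}^jU(q_{\gamma_{i-1}};\gamma_i,\ell_i).
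\]
Condition on there being infinitely many. Then the law of $(\gamma_i,\ell_i)$ given the earlier pairs depends only on $\gamma_{i-1}$. Thus $(\gamma_i)$ is a finite Markov chain, and it almost surely enters a closed irreducible class.

\paragraph{Step 3: every class contains a barrier.}
Let $R$ be a closed class that is entered with positive probability. We claim that some path of the chain in $R$, read as a stack word, is a barrier. Suppose not.

Choose $c_0>0$ such that, whenever a fresh run can return in a given state, it does so with probability at least $c_0$. Choose $h$ and $n_0$ such that the following event $F$ has positive probability: there are infinitely many permanent cells, those above level $h$ lie in $R$, and the height exceeds $h$ at all times after the $n_0$-th read. Let $E$ be the event that the height is at most $h$ at some time after the $n_0$-th read. The events $E$ and $F$ are disjoint. By L\'evy's zero-one law, $\Pr[E\mid\omega[0..n-1]]\to0$ almost surely on $F$.

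On $F$, however, there are infinitely many positions $n$ at which a push makes the stack above level $h$ a path in $R$. This path is not a barrier. With conditional probability at least $c_0$, the machine comes back to its top cell in a state that witnesses this. It then pops the whole path with probability more than $1/2$. So $\Pr[E\mid\omega[0..n-1]]\ge c_0/2$ infinitely often, a contradiction.

\paragraph{Step 4: proof of (a).}
Fix a barrier path in each such class $R$. Once the chain is in $R$, the ends of successive disjoint occurrences of this path cut the run into independent, identically distributed cycles. The number of permanent cells in a cycle has finite mean. Let $m_R\in(0,\infty]$ be the mean number of symbols read in a cycle. Let $M$ be a positive integer larger than every finite $m_R$.

If $m_R=\infty$, then almost surely $o(n)$ permanent cells are pushed by position $n$. By Step 1, this class contributes $o(1)$ to the probability of being tall.

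If $m_R<\infty$, let $t_i$ be the input position at which cycle $i$ ends. Suppose that $t_i\le|x|<t_{i+1}$ and $t_{i+1}-t_{i-k}\le Mk$. Then the $k$-recent cells contain $k$ disjoint barriers. By the ergodic theorem, the remaining values of $|x|$ almost surely have density
\[
\frac1{m_R}\,\mathbb E\big[\xi_0\,\mathbf 1\{\xi_0+\dots+\xi_k>Mk\}\big],
\]
where the $\xi_i$ are independent cycle lengths. The probability that the geometric length falls in a set tends to the density of that set as $N\to\infty$. Since $M>m_R$, the displayed quantity tends to $0$ as $k\to\infty$, by the law of large numbers and dominated convergence. This proves (a) for fresh runs.

\paragraph{Step 5: proof of (b).}
Let the machine be bounded, with constant $c$. A \emph{final push} of a word is a push that the fresh run on it makes when no symbol is left unread. Let $a_\gamma\le c$ be the expected number of final pushes of $x$ that write $\gamma$. There are countably many machines, starting states and symbols. By a diagonal argument, we fix $\mathcal N$ so that all these numbers converge as $N\to\infty$ in $\mathcal N$.

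Call a stack \emph{bad} if it has at least $\eta N/2$ cells and its top $K$ cells contain fewer than $k$ disjoint barriers. Define $a'_\gamma$ like $a_\gamma$, counting only the pushes that produce a bad stack. At most $c$ steps follow such a push. So, for large $N$, the stack at the end of $x$ then has at least $\eta N/3$ cells, and its top $K-c$ cells contain fewer than $k+c$ disjoint barriers. Take $K=c+\kappa(Mk'+1)$ with $k'\ge k+c$ large. By (a), applied with $\eta/3$, this makes $\limsup a'_\gamma$ as small as we wish. Fix $K$ such that
\[
\sum_{\gamma:\ \lim a_\gamma>0}\limsup\frac{a'_\gamma}{a_\gamma}\le\epsilon .
\]

Now let $z$ be given. Let $E_\gamma$ be the set of words $x''$ such that the fresh run from $q_\gamma$ on $x''z$ does not return, and has an empty stack at the end of the run on $x''$ or later. Write $x=x'x''$ and consider a final push of $x'$ that writes $\gamma$. It creates the highest $x$-cell that survives $z$ if and only if $x''\in E_\gamma$. Since $\wt$ is multiplicative, the highest surviving cell holds $\gamma$ with probability $a_\gamma\wt(E_\gamma)\le1$. The probability that it holds $\gamma$ and tops a bad stack is
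\[
a'_\gamma\,\wt(E_\gamma)\le a'_\gamma/a_\gamma .
\]
Reading $z$ pops at most $c|z|$ cells. So, for large $N$, the event in (b) implies that the surviving stack is bad. Hence the symbols with $\lim a_\gamma>0$ contribute at most $\epsilon$.

Suppose that $\lim a_\gamma=0$. By (a), for large $j>c|z|$, the highest surviving cell of a tall stack is $j$-recent, except with a probability that is as small as we wish. The probability that $\gamma$ is pushed with exactly $\ell$ symbols unread is at most $a_\gamma\wt(\Sigma^\ell)\le a_\gamma$. So some $j$-recent cell holds $\gamma$ with probability at most $(Mj+1)a_\gamma\to0$. These symbols contribute nothing in the limit.

\paragraph{Step 6: arbitrary configurations and random tokens.}
Start from any reachable configuration. A \emph{restart} is the initial moment, or the moment after a cell of the starting stack is popped. The last restart in the run on $x$ splits it as $x'x''$. The $x$-cells form the stack of the fresh run on $x''$ from the state $p$ of that restart. Let $s(p)$ be the probability that the fresh run from $p$ on uniform input never returns.

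If $s(p)=0$, then almost surely all $x$-cells are temporary, and Step 1 applies. If $s(p)>0$, each restart in state $p$ is the last one in the run on $\omega$ with conditional probability $s(p)$. So the expected number of such restarts is at most $1/s(p)$. Summing over $x'$ and using multiplicativity, we get for every set $E$ of words
\[
\Pr[\text{the last restart is in state }p\text{ and }x''\in E]\le\Pr[x\in E]/s(p).
\]
For large $N$, the events in (a) and (b) are the corresponding events for the fresh run on $x''$. Their probabilities thus grow by at most a factor that depends only on the machine, plus a uniform $o(1)$.

Finally, a word drawn as in Section~\ref{s:bounded} has length at most $3\mu N$ with probability $1-o(1)$. Each such word has probability at most $|\Sigma|^{-|x|}/N$. For $N\ge2$ this is at most $4^{3\mu}$ times its geometric probability. Both constant factors are absorbed by decreasing $\epsilon$. \qed

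\section{Proof of Lemma~\ref{l:command}}

Let $c$ be a common bound for the machines of $\mathcal F$. Consider a fresh run on $0^\infty$ that never returns. It has infinitely many moments after which the height never drops below its current value. Two of them have the same state, so the run is ultimately periodic. Hence there is a constant $b\ge1$, common to $\mathcal F$, such that every fresh run on $0^\infty$ does one of the following.
\begin{enumerate}
\item It returns within $b$ steps.
\item It never returns, and its stack never has more than $b$ cells.
\item It never returns. After $t$ symbols its stack has at least $t/b-b$ cells and reads $\alpha\beta^n\alpha'$ from the bottom up, with $|\alpha|,|\beta|,|\alpha'|\le b$.
\end{enumerate}

Take integers $1=d_0<d_1<\dots<d_{m^3}$, each large enough in terms of its predecessor, $f$, $m$ and $\mathcal F$. For $1\le j\le m$, draw $s$ uniformly from $\{(j-1)m^2+1,\dots,jm^2\}$ and put $D_j=d_s$ and $D_j^-=d_{s-1}$. Draw $i$ uniformly from $\{1,\dots,m\}$. All draws are independent. Note that $D_l\le D_j^-$ for $l<j$. Define
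\[
z=\mathsf B\mathsf A^{D_1}\cdots\mathsf B\mathsf A^{D_m}\,\mathsf E^{m-i}\,\mathsf F,
\qquad\text{so that}\qquad D(z)=i+D_1+\dots+D_i .
\]
\emph{Phase $j$} is the run on $\mathsf A^{D_j}=0^{D_j}$. \emph{Piece $j$} consists of the cells pushed in phase $j$ that are currently on the stack. At most $5m$ symbols are read outside the phases, and they push or pop at most $5cm$ cells.

\paragraph{Creation of the pieces.}
Imagine that phase $j$ went on forever. Let $t_j$ be the number of its symbols read when a cell older than the phase is popped for the last time, with $t_j=0$ if none is popped. This number does not depend on $D_j$. The $m^2$ possible intervals $(D_j^-,D_j]$ are disjoint. So with probability at least $1-1/m$ we have $t_j\notin(D_j^-,D_j]$ for all $j$. Assume this from now on.

If $t_j>D_j$, then piece $j$ is left by a run of the first kind, and it has at most $b$ cells. If $t_j\le D_j^-$, it is left by a run of the second or third kind on at least $D_j-D_j^-$ symbols.

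\paragraph{Effect of later phases.}
At the start of a phase $j'>j$, at most $6cmD_{j'}^-$ cells have been pushed since the start of $z$. On $0^\infty$, the machine pops an older cell at least every $b+1$ steps until it stops doing so for good. Since $D_{j'}$ is large, phase $j'$ removes from piece $j$ exactly the cells that the run on $0^\infty$ would remove.

If this run starts to pop $|Q|+1$ copies of $\beta$, it starts two of them in the same state, and so it pops all copies of $\beta$. Hence each later phase either removes at most $b(|Q|+2)$ cells from piece $j$ or leaves at most $b$. Removing cells from the top preserves the form $\alpha\beta^n\alpha'$.

After phase $m$, each piece $j$ is therefore either \emph{short}, with at most $b$ cells, or \emph{long}, with at least $D_j/(2b)$ cells. A long piece has $t_j\le D_j^-$.

\paragraph{The two cases.}
Let $l$ be the index of the last long piece, with $l=0$ if there is none. It does not depend on $i$, so $i=l$ has probability at most $1/m$. Put $b'=6cm+mb$.

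If $i>l$, then pieces $i,\dots,m$ are short, so $H\le b'D_i^-$. Hence
\[
D(z)\ge D_i\ge f(b'D_i^-)\ge f(H).
\]

If $i<l$, then piece $l$ keeps at least $D_l/(2b)-3cm>0$ cells until the end of $z$. So no cell of the starting stack is popped after position $t_l$ of phase $l$. This gives $\Delta\le b'D_l^-$. Also $D(z)\le b'D_l^-$. Hence
\[
H\ge D_l/(2b)-3cm\ge f(2b'D_l^-)\ge f(\Delta+D(z)).
\]
The two excluded events have total probability at most $2/m$. \qed

\section{Proofs of Lemmas~\ref{l:block} and~\ref{l:noise}}

\begin{proof}[Proof of Lemma~\ref{l:block}]
We prove the statement with $O(\epsilon)$ and $O(\eta)$ in place of $\epsilon$ and $\eta$. The constants depend only on $\mathcal F$, so this suffices. Let $\omega$ be $r\tilde x$ followed by further independent tokens. For each fixed $z$, the sequence $\omega$ is uniform.

Let $\mathcal E$ be the event that the stack is tall and that at least $\eta N$ of the $x$-cells are popped during $zr\tilde x$. We first show that $\Pb[\mathcal E]=O(\epsilon)$. The two cases below put lower bounds on the values of a function $f$, and these bounds do not depend on $z$. We take a nondecreasing $f$ that meets them for all of $\mathcal F$. We then take $z$ from Lemma~\ref{l:command} with $m\ge2/\epsilon$. One of the two cases holds, except with probability $\epsilon$.

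\emph{Too early: $D(z)\ge f(H)$.} Choose $k$ with $2^{-k}\le\epsilon$, and take $K$ from Lemma~\ref{l:barrier}(b). Except with probability $\epsilon+o(1)$, a tall stack has $k$ disjoint barriers among its top $H+K$ cells after $z$.

There are finitely many configurations with $j$ cells. Among those whose stack is eventually emptied on input $\omega$, let $\Theta_j(\omega)$ be the largest number of symbols read before this first happens, or $0$ if there are none. It is finite for every $\omega$. We require
\[
\Pr[\Theta_{j+K}(\omega)>f(j)]\le\epsilon2^{-j}\qquad(j\ge0).
\]
Then, except with probability $2\epsilon$, the machine can pop its top $H+K$ cells only within the run on $r$. Given $x$ and $z$, the word $r$ is uniform. By \eqref{e:pass}, the barriers are popped within this run with probability at most $2^{-k}$. If they are not all popped, at most $c|z|+K$ of the $x$-cells are. So this case contributes at most $4\epsilon$ to $\Pb[\mathcal E]$.

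\emph{Too late: $H\ge f(j)$, where $j=\Delta+D(z)\ge1$.} For each $j$ choose $k>j$ so large that Lemma~\ref{l:barrier}(a) holds with error $\epsilon2^{-j}$ and that, with $L=Mk$,
\[
(L+1)\,|\Gamma|\,2^{-(k-j)}\le\epsilon2^{-j}.
\]
Choose $L'$ such that $L$ random tokens have total length above $L'$ with probability at most $\epsilon2^{-j}$. We require $f(j)>c(j+L')$.

Outside these two exceptional events, the $k$-recent cells of a tall stack contain $k$ disjoint barriers, and at least $k-j$ of them survive $z$. They are still present after $r$ and the first $L$ tokens of $\tilde x$, because there has not been time to pop the $H$ cells above them.

Condition on $n$, $z$, $r$ and the last $L$ tokens of $x$. The rest of $\omega$ is still uniform. Suppose that the lowest $k$-recent cell holds $\gamma$ and was pushed with $\ell\le L$ symbols unread. Then the run from that push up to the present moment is determined by $(\ell,\gamma)$ and the conditioning. For each fixed pair $(\ell,\gamma)$ whose run leaves $k-j$ disjoint barriers, \eqref{e:pass} bounds the probability that the rest of $\omega$ pops them all by $2^{-(k-j)}$. A union bound over the $(L+1)|\Gamma|$ pairs gives $\epsilon2^{-j}$.

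If the barriers are not all popped, at most $\kappa(L+1)$ of the $x$-cells are. Only finitely many $j$ are possible once the law of $z$ is fixed. Summing over $j$, this case contributes at most $3\epsilon$ to $\Pb[\mathcal E]$.

\emph{The gain.} Assume that $\mathcal E$ fails and that $|x|\le3\mu N$. If the stack is tall, the bets on $zr\tilde x$ depend only on the state after $x$ and the top $\lceil\eta N\rceil$ cells. Otherwise the whole configuration after $x$ is determined by the state, the $x$-cells, and the number of cells popped from the starting stack. That number is at most $3c\mu N$.

So, for fixed $z$, the bets on $r\tilde x$ are those of one member of a fixed family of $O(N)(|\Gamma|+1)^{\eta N}$ strategies. By \eqref{e:ville} and a union bound, with probability $1-o(1)$ none of them gains $\eta N(1+\log(|\Gamma|+1))$ on any prefix of $\omega$. By \eqref{e:ville} again, with probability $1-o(1)$ the gain on every prefix of $x$ is at most $\eta N$. The gain on a prefix of $z$ is at most $|z|=O(1)$.
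\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:noise}]
Follow the ``too early'' case with no command and $H=0$. Part (a) of Lemma~\ref{l:barrier}, with $k$ large and $K=\kappa(Mk+1)$, replaces part (b). It does not need boundedness. The argument applies to every $D$ with $\Pr[\Theta_K>D]\le\epsilon$. In the bound on the gain, the number of cells popped from the starting stack is at most the height of that stack, which is fixed.
\end{proof}

\section{Proofs of Theorems~\ref{t:bounded} and~\ref{t:unamb}}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
For a random token $X$, put $\delta_L=\mathbb E[\,|X|\,\mathbf 1\{|X|>L\}]/\mu$. This is positive and decreases exponentially in $L$. Enumerate the bounded gamblers as $G_1,G_2,\dots$

\emph{The sequence.} In stage $i$, apply Lemma~\ref{l:block} to $G_1,\dots,G_i$ with $\eta=1/i$ and $\epsilon=1/(2i\cdot i!)$. We claim that, for large $N_i\in\mathcal N$, every word can be followed by a block $xzr\tilde x$ with these properties.
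\begin{enumerate}
\item Each of $G_1,\dots,G_i$ gains at most $N_i/i$ on every prefix of the block.
\item For $3\le L\le i$, the number of tokens of $x$ of length at most $L$ is divisible by $L$.
\item For $3\le L\le i$, the tokens longer than $L$ cover at most a fraction $2\delta_L$ of the block.
\item The block has length between $N_i$ and $7\mu N_i$, and $|z|>i$.
\end{enumerate}
The counts in property 2 perform a random walk on a finite abelian group of order at most $i!$. In the long run it spends a fraction at least $1/i!$ of its time at zero. Since $n$ is uniform in $(N_i,2N_i]$, property 2 has probability at least $1/i!-o(1)$. Property 1 fails with probability at most $1/(2\cdot i!)$. Properties 3 and 4 have probability $1-o(1)$, by the law of large numbers. This proves the claim.

Fix all the $N_i$. In stage $i$, append one or more such blocks, until the length reaches $7\mu iN_{i+1}$. Let $S$ be the resulting sequence. The length of a block divided by its position tends to $0$. By properties 1 and 4, each $G_j$ gains at most $o(n)$ on $S[0..n-1]$. Hence $\dim_{BPD}(S)=1$.

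\emph{The unbounded gambler.} Fix $L\ge3$. The gambler uses its finite control to bet uniformly through the stages before $L$. After that it parses the input into tokens. It keeps the list of the current command on top of its stack, executes $\mathsf E$ by $\lambda$-moves, and then pops one entry per symbol until the token ends.

Call a token \emph{small} if its length is at most $L$, and \emph{large} otherwise. The gambler ignores large tokens and collects the small ones, in its finite control, into \emph{groups} of $L$. For a group $g$, let $\bar g$ be the same tokens in the opposite order. When a group $g$ is complete, the gambler pops the top group if it is $\bar g$, and pushes $g$ otherwise.

The stack never has $\bar g$ directly above $g$. Hence processing $g$ and then $\bar g$ always restores the stack. The middle token $zr$ of a block is large. So, by property 2, the groups of a block are $g_1,\dots,g_t,\bar g_t,\dots,\bar g_1$, and no group is left on the stack at the end of the block. Each pop matches a push of a group of the same length. Therefore the groups that cause pops have exactly half the total length of the small tokens.

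A \emph{round} runs from the end of one group to the end of the next. In a round that starts with $g$ on top, the gambler plays the equal mixture of two strategies. One bets uniformly. The other bets everything on the word spelled by $\bar g$, and uniformly afterwards. With no group on the stack, the gambler bets uniformly. All this needs only finitely many states and rational bets. The loss in a round is at most its length plus $1$. It is at most $1$ if the round causes a pop and contains no large token.

Consider whole blocks of total length $n$, from stage $L$ on, and let their large tokens have total length $\Lambda\le2\delta_Ln$. There are at most $n/L+1$ rounds. At most $\Lambda/L$ of them contain a large token, and a group has length at most $L^2$. So the loss is at most
\[
n+\frac nL+1-\Big(\frac{n-\Lambda}2-L\Lambda\Big)\le n\Big(\frac12+\frac1L+(2L+1)\delta_L\Big)+1 .
\]
The early stages and an incomplete last block add $o(n)$. Letting $L\to\infty$ gives $\Dim_{PD}(S)\le1/2$. Theorem~\ref{t:main} gives the statement about $R_{inv}$.
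\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unamb}]
Enumerate all pushdown gamblers as $G_1,G_2,\dots$ and put $S_0=\lambda$. Given $S_{i-1}$, apply Lemma~\ref{l:noise} to each of $G_1,\dots,G_i$, in its configuration after $S_{i-1}$, with $\eta=1/i$ and $\epsilon=1/(4i)$. Take a common $D_i$, and then a common $N_i\ge i(D_i+|S_{i-1}|+1)$. By \eqref{e:ville} and a union bound, there are $x_i$ and $r_i$ such that each of these gamblers gains at most $\log(4i)$ on every prefix of $x_i$, and then at most $N_i/i$ on every prefix of $r_ix_i^{-1}$. Put
\[
S_i=S_{i-1}\,x_i\,r_i\,x_i^{-1}\,S_{i-1}^{-1},
\]
and let $S$ be the limit of the words $S_i$.

In a stage $i\ge j$, the gambler $G_j$ gains at most $\log(4i)+2N_i/i$. The second term arises only after $x_i$, which is longer than $N_i$, has been read. Also $|S_i|\ge2^i$. So $G_j$ gains at most $o(n)$ on $S[0..n-1]$, and $\dim_{PD}(S)=1$. Theorem~\ref{t:main} gives $\rho^\#_{PD}(S)=1$.

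Every word has a unique factorization $utv$ with $|u|=|v|$ divisible by $k$ and $|t|<2k$. The compressor $U_k$ guesses it and proceeds as follows.
\begin{itemize}
\item For each block $y$ of length $k$ in $u$, it pushes $y$ and writes $0y$.
\item It writes $1$, followed by a fixed-length code for $t$.
\item For each block $y$ of length $k$ in $v$, it pops a block. It writes $0$ if that block is $y^{-1}$, and $1y$ otherwise.
\end{itemize}
It accepts if and only if $\#$ arrives just when all blocks of $u$ have been popped. So each input has one accepting run, and the output determines the input.

The word $S_i$ is a palindrome apart from its central factor $r_i$. Hence
\[
|U_k(S_i\#)|\le\Big(\frac12+\frac1k\Big)|S_i|+O(D_i+k).
\]
Since $D_i=o(|S_i|)$, we get $\rho_{U_k}(S)\le1/2+1/k$.
\end{proof}

\end{document}
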